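\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Coloring graphs from random lists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, and let every vertex independently receive a uniformly random list of $k$ out of $\sigma$ colors, where $k$ is fixed. Casselgren proved that $G$ is with high probability colorable from these lists when $\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and $\Delta$ is at most a certain small power of $n$. For $k\geq 3$, Hefetz and Krivelevich weakened the second assumption to $\sigma\geq 3k^2\Delta$. We give a short proof of both results, for all $k\geq 1$ at once, by one first moment calculation. It rests on the observation that a sequence of $k$-sets has distinct representatives unless at least $k$ of them are contained in the union of their predecessors.

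\bigskip

\section{Introduction}

A \emph{$k$-list assignment} $L$ for a graph $G$ specifies a set $L(v)$ of $k$ colors for every vertex $v$. The graph is \emph{$L$-colorable} if it has a proper coloring in which every vertex gets a color from its own list. This notion goes back to Vizing \cite{Vizing} and to Erd\H os, Rubin and Taylor \cite{ERT}. If the lists are independent, uniformly random $k$-subsets of $\mathcal{C}=\{1,\dots,\sigma\}$, then $L$ is a \emph{random $(k,\mathcal{C})$-list assignment}. One asks which values of $\sigma=\sigma(n)$ make a graph $G=G(n)$ with $n$ vertices $L$-colorable with high probability ({\bf whp}), that is, with probability tending to $1$ as $n\to\infty$.

The question is due to Krivelevich and Nachmias \cite{KN}, who located the threshold at $\sigma=n^{1/k^2}$ for the $r$th power of an $n$-cycle, with $r\geq k$ fixed. Casselgren \cite{C12,C14} showed that $\sigma=\omega(n^{1/k^2})$ suffices for all graphs of bounded degree, and later allowed the degree to grow. Throughout, the degree bound $\Delta=\Delta(n)$ is a positive integer.

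\begin{theorem}[{\cite[Theorem 1.4]{C18}}]
\label{th:C}
Fix an integer $k\geq 1$, and let $L$ be a random $(k,\mathcal{C})$-list assignment for an $n$-vertex graph $G$ of maximum degree at most $\Delta$. Then $G$ is {\bf whp} $L$-colorable, provided that
\[
\sigma=\omega\left(n^{1/k^2}\Delta^{1/k}\right)
\quad\text{and}\quad
\Delta=O\left(n^{\frac{k-1}{k(k^3+2k^2-k+1)}}\right).
\]
\end{theorem}

The proof in \cite{C18} counts critical subgraphs equipped with rank functions defined by alternating paths, and builds on two lemmas from \cite{C14}. In the same paper Casselgren conjectured that the second condition can be relaxed to $\sigma=\omega(\Delta)$, and confirmed this for $k=2$ by a separate analysis of alternating cycles and lollipops. Hefetz and Krivelevich settled the remaining cases.

\begin{theorem}[{\cite[Theorem 1]{HK}}]
\label{th:HK}
For $k\geq 3$, Theorem \ref{th:C} remains true if its second condition is replaced by $\sigma\geq 3k^2\Delta$.
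\end{theorem}

Theirs is the simplest earlier proof that we know of. Call an edge \emph{dangerous} if the lists of its ends intersect. Hefetz and Krivelevich first show that {\bf whp} the dangerous edges form components of order $O(\log n)$. They then pass to a minimal non-colorable subgraph and bound the number of colors in its lists by a double count, which combines Hall's theorem with the fact that each of these colors lies in at least two lists. A second union bound, over vertex sets and color sets, finishes the proof. Its evaluation uses both the logarithmic bound and the assumption $k\geq 3$.

Here we give a proof that needs no bound on the components, no minimal subgraph, no enumeration of color sets, and no case distinction on $k$. It yields the following inequality.

\begin{theorem}
\label{th:main}
For every integer $k\geq 1$ there is a constant $A_k$ with the following property. If $L$ is a random $(k,\mathcal{C})$-list assignment for an $n$-vertex graph $G$ of maximum degree at most $\Delta$, and $\sigma\geq 3k^2\Delta$, then
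\[
\mathbb{P}[G\text{ is not $L$-colorable}]\leq A_k\,\frac{n\Delta^k}{\sigma^{k^2}}.
\]
\end{theorem}

The right-hand side tends to $0$ when $\sigma=\omega(n^{1/k^2}\Delta^{1/k})$, so Theorem \ref{th:HK} follows, as does the case $k=2$ of the conjecture. Theorem \ref{th:C} follows too. Indeed, $k(k-1)\leq k^3+2k^2-k+1$, so its second condition gives $\Delta=O(n^{1/k^2})$. Its first condition then gives $\sigma=\omega(\Delta)$, and hence $\sigma\geq 3k^2\Delta$ for large $n$.

Several ingredients are borrowed. From \cite{HK} we take the reduction to dangerous edges (see also \cite{ACK}) and the idea of summing over trees of such edges at a cost of $k^2/\sigma$ per edge. Hall's theorem was applied to random lists in both \cite{KN} and \cite{HK}, and the bound on the number of subtrees is standard (see \cite{BFM}). What we add is the use of Lemma \ref{lem:hall} below. It turns non-colorability into a condition on just $k$ vertices of a tree, however large the tree is, and this condition can be tested while the lists are revealed one by one. The sum over trees, a preliminary step in \cite{HK}, thereby becomes the whole proof.

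Section 2 contains the proof of Theorem \ref{th:main}, followed by two remarks.

\section{Proof of Theorem \ref{th:main}}

The only result that we quote is Hall's theorem \cite{Hall}: finite sets $S_0,\dots,S_t$ have pairwise distinct representatives $s_i\in S_i$ if $|\bigcup_{i\in I}S_i|\geq |I|$ for every nonempty $I\subseteq\{0,\dots,t\}$.

Let $L$ be a $k$-list assignment for $G$. In a sequence $v_0,\dots,v_t$ of distinct vertices, call $v_i$ \emph{covered} if
\[
L(v_i)\subseteq L(v_0)\cup\dots\cup L(v_{i-1}).
\]
In particular, $v_0$ is never covered.

\begin{lemma}
\label{lem:hall}
If at most $k-1$ of the vertices $v_0,\dots,v_t$ are covered, then $v_0,\dots,v_t$ can be given pairwise distinct colors from their lists.
\end{lemma}

\begin{proof}
Take a nonempty set $I$ of indices and form $\bigcup_{i\in I}L(v_i)$ by adding the lists in increasing order of index. The first list contributes $k$ colors. Each of the other $|I|-1$ lists contributes at least one new color, unless its vertex is covered. The union therefore has size at least $k+(|I|-1)-(k-1)=|I|$, and Hall's theorem applies.
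\end{proof}

Fix a linear order of $V(G)$. For a rooted tree $T\subseteq G$ with $t$ edges, number the vertices $v_0,\dots,v_t$ breadth first: the root $v_0$ is followed by its children, then by the children of $v_1$, then by those of $v_2$, and so on, with siblings in the fixed order. This numbering does not depend on $L$, and parents precede their children. We call $T$ \emph{bad} if all its edges are dangerous and at least $k$ vertices of the sequence $v_0,\dots,v_t$ are covered. A bad tree has $t\geq k$ edges.

\begin{lemma}
\label{lem:count}
If $G$ has $n$ vertices and maximum degree at most $\Delta$, then it contains at most $n(e\Delta)^t$ rooted trees with $t\geq 1$ edges.
\end{lemma}

\begin{proof}
Record the root and the set of pairs $(i,j)$ such that the $j$th neighbor of $v_i$ in $G$ is a child of $v_i$. From this record one recovers the children of $v_0,v_1,\dots$ in turn, and hence the tree. The pairs form a $t$-subset of $\{0,\dots,t-1\}\times\{1,\dots,\Delta\}$, so there are at most $n\binom{t\Delta}{t}\leq n(e\Delta)^t$ records.
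\end{proof}

\begin{lemma}
\label{lem:prob}
If $L$ is a random $(k,\mathcal{C})$-list assignment for $G$ and $T\subseteq G$ is a rooted tree with $t\geq k$ edges, then
\[
\mathbb{P}[T\text{ is bad}]\leq
\binom{t}{k}\left(\frac{kt}{\sigma}\right)^{k^2}\left(\frac{k^2}{\sigma}\right)^{t-k}.
\]
\end{lemma}

\begin{proof}
If $T$ is bad, then some $k$ of the vertices $v_1,\dots,v_t$ are covered, and each of the other $t-k$ has a list that meets the list of its parent. Fix one of the $\binom{t}{k}$ choices of the $k$ vertices, and reveal $L(v_0),\dots,L(v_t)$ in this order.

Condition on any values of the lists preceding $L(v_i)$. Their union has some size $s\leq\min\{kt,\sigma\}$, so $v_i$ is covered with probability
\[
\binom{s}{k}\Big/\binom{\sigma}{k}\leq\left(\frac{s}{\sigma}\right)^k\leq\left(\frac{kt}{\sigma}\right)^k.
\]
Under the same conditioning, each of the $k$ colors in the parent's list lies in $L(v_i)$ with probability $k/\sigma$, so the two lists meet with probability at most $k^2/\sigma$. Use the first bound at the $k$ chosen vertices and the second at the other $t-k$, and multiply.
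\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $B$ be the spanning subgraph of $G$ formed by the dangerous edges, and take a rooted spanning tree of each component of $B$. If none of these trees is bad, then by Lemma \ref{lem:hall} each component can be colored from its lists without repeating a color. This is a proper coloring of $G$, since the ends of an edge between different components have disjoint lists.

Thus $G$ is $L$-colorable unless it contains a bad tree. By Lemmas \ref{lem:count} and \ref{lem:prob} and the assumption $\sigma\geq 3k^2\Delta$,
\begin{align*}
\mathbb{P}[G\text{ is not $L$-colorable}]
&\leq\sum_{t\geq k} n(e\Delta)^t\binom{t}{k}
\left(\frac{kt}{\sigma}\right)^{k^2}\left(\frac{k^2}{\sigma}\right)^{t-k}\\
&\leq\frac{n\Delta^k}{\sigma^{k^2}}
\sum_{t\geq k}e^k\binom{t}{k}(kt)^{k^2}\left(\frac{e}{3}\right)^{t-k}.
\end{align*}
The last series depends only on $k$. It converges because $\binom{t}{k}(kt)^{k^2}$ is a polynomial in $t$ and $e<3$. Let $A_k$ be its sum.
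\end{proof}

\begin{remark}
Lemma \ref{lem:hall} is tight: among $k+1$ vertices with equal lists exactly $k$ are covered, and distinct colors cannot be chosen. A $(k+1)$-clique with equal lists is counted by the term $t=k$ above. Casselgren \cite[Section 2]{C18} used such cliques, inside disjoint copies of $K_{\Delta+1}$, to show that the order $n^{1/k^2}\Delta^{1/k}$ in Theorem \ref{th:C} cannot be lowered.
\end{remark}

\begin{remark}
Even Hall's theorem can be avoided, since the colors in Lemma \ref{lem:hall} can be found greedily. For every $v_i$ that is not covered, fix a color $c_i\in L(v_i)$ that lies in no earlier list. Color the vertices in the order $v_t,\dots,v_0$. Put $\varphi(v_i)=c_i$ if this color is defined and still unused, and otherwise let $\varphi(v_i)$ be any unused color of $L(v_i)$.

To see that such a color exists, let $D_i$ be the set of colors in $L(v_0)\cup\dots\cup L(v_i)$ that are used on $v_{i+1},\dots,v_t$. Then $D_t=\emptyset$ and $D_{i-1}\subseteq D_i\cup\{\varphi(v_i)\}$. If $v_i$ is not covered, then $c_i$ belongs to the right-hand side but not to the left. So the size of the set grows only at covered vertices, and then by at most one. Hence $|D_i|\leq k-1<|L(v_i)|$ at every step.
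\end{remark}

\end{document}
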